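\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\To{\longrightarrow}
\def\reg{\operatorname{reg}}
\def\M{{\mathcal M}}
\def\x{{\mathbf x}}

\begin{document}
\title[Asymptotic linearity of regularity]{A short proof of the asymptotic linearity \\ of Castelnuovo-Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R$ be a graded ring which is generated by linear forms $x_1,\ldots,x_s$ over a commutative Noetherian ring $R_0=A$, and put $R_+=(x_1,\ldots,x_s)$. For a graded $R$-module $E$ write $a(E):=\sup\{j \mid E_j\neq 0\}$. A finitely generated graded $R$-module $M$ has the {\it Castelnuovo-Mumford regularity}
$$\reg(M):=\sup\{a(H^i_{R_+}(M))+i \mid i\ge 0\}.$$

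Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{K} proved that $\reg(I^n)$ is eventually linear in $n$ when $I$ is a graded ideal in a polynomial ring over a field. Trung and Wang \cite{TW} obtained the same conclusion for $\reg(I^nM)$ over any $R$ as above, and they identified the slope. They adjoin indeterminates to $A$ to produce a filter-regular sequence, and they show by induction on the number of variables that the top degrees of the components of a bigraded module are eventually linear. The simplest proof over a general base that we know of is due to Bruns, Conca and Varbaro \cite{BCV} (see also \cite{BC}). It first expresses regularity by Koszul homology, using a general linear form, induction on the grade and free resolutions. It then gets the linearity of the top degrees from initial submodules and monomial prime filtrations. For the value of the slope it refers to \cite{K} and \cite{TW}.

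In this paper we show that no linearity theorem for bigraded modules is needed. The finite generation of the Koszul homology of the Rees module already implies that $\reg(I^nM)$, minus the expected linear term, is eventually non-increasing. This sequence of integers is bounded below, so it is eventually constant. We also give a direct proof of the Koszul description of regularity: the factors of the \v Cech complex can be exchanged for those of the Koszul complex one at a time. Thus the whole argument involves no change of the base ring, general elements, prime ideals, free resolutions, Gr\"obner bases or spectral sequences.

The use of the Koszul homology (or Tor) of the Rees module comes from \cite{CHT}, \cite{BC} and \cite{BCV}. The use of a reduction and the lower bound come from \cite{K} and \cite{TW}. Monotonicity has precedents too. Kodiyalam's proof, as we recall it, bounds $\reg(I^n)$ in terms of several preceding powers by means of an exact complex, and then analyzes an auxiliary non-increasing sequence. When $A$ is a field and $M/IM$ has finite length, the monotonicity used here was proved, under conditions on the degrees of the generators, by Eisenbud and Harris \cite[Proposition 1.1]{EH} and by Eisenbud and Ulrich \cite[Section 2]{EU}. Our contributions are the exchange argument of Lemma \ref{exchange} and the observation that Proposition \ref{step} can replace the analysis of bigraded modules.

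We keep the notation of \cite{TW}. For $M\neq 0$, let $\varepsilon(M)$ be the least $j$ with $M_j\neq0$, and let $d(M)$ be the least $c$ such that $M$ is generated in degrees $\le c$. Put $d(0)=-\infty$. An {\it $M$-reduction} of $I$ is a graded ideal $J\subseteq I$ satisfying $I^{k+1}M=JI^kM$ for some $k\ge0$, and $\rho_M(I)$ is the minimum of $d(J)$ over all of them. The result to be proved is \cite[Theorem 3.2]{TW}.\medskip

\noindent{\bf Theorem \ref{main}.}
{\it For every graded ideal $I$ of $R$ and every finitely generated graded $R$-module $M\neq0$ there is an integer $e\ge\varepsilon(M)$ with}
$$\reg(I^nM)=\rho_M(I)n+e \quad\text{\it for all } n\gg0.$$

Besides basic homological algebra we use two textbook facts. The \v Cech complex on $x_1,\ldots,x_s$ computes the graded modules $H^i_{R_+}(-)$ \cite[Chapters 5 and 13]{BS}, and Koszul homology on $x_1,\ldots,x_s$ is annihilated by these elements \cite[Proposition 1.6.5]{BH}.

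\section{Koszul homology and regularity}

For a cochain complex $D$ of graded $R$-modules, with differentials preserving degrees, put
$$r(D):=\sup\{i+j \mid H^i(D)_j\neq0\}\in{\mathbb Z}\cup\{\pm\infty\}.$$
The Koszul complex and the \v Cech complex of a linear form $x$ are
$$K(x):=\big[R(-1)\overset{x}\To R\big],\qquad C(x):=\big[R\To R_x\big].$$
The first sits in the cohomological positions $-1,0$ and the second in the positions $0,1$. The invariant $r$ does not distinguish between them.

\begin{Lemma}\label{exchange}
$r(K(x)\otimes_R D)=r(C(x)\otimes_R D)$.
\end{Lemma}

\begin{proof}
Put $E^i=H^i(D)$, and let $\lambda\colon E^i\to E^i[x^{-1}]$ be the localization map. Since localization is exact, we have long exact sequences
\begin{gather*}
E^i_{j-1}\overset{x}\To E^i_j\To H^i(K(x)\otimes D)_j\To E^{i+1}_{j-1}\overset{x}\To E^{i+1}_j,\\
E^{i-1}_j\overset{\lambda}\To E^{i-1}[x^{-1}]_j\To H^i(C(x)\otimes D)_j\To E^i_j\overset{\lambda}\To E^i[x^{-1}]_j.
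\end{gather*}
Hence, for an integer $m$, the inequalities $r(K(x)\otimes D)\le m$ and $r(C(x)\otimes D)\le m$ mean respectively that
\begin{itemize}
\item[(K)] $x\colon E^i_j\to E^i_{j+1}$ is surjective for $i+j=m$ and bijective for $i+j>m$;
\item[(C)] $\lambda\colon E^i_j\to E^i[x^{-1}]_j$ is surjective for $i+j=m$ and bijective for $i+j>m$.
\end{itemize}
Now (K) implies (C), because $E^i[x^{-1}]_j$ is the direct limit of
$$E^i_j\overset{x}\To E^i_{j+1}\overset{x}\To E^i_{j+2}\overset{x}\To\cdots.$$
Conversely, assume (C) and let $i+j\ge m$. In the commutative square
$$\begin{CD}
E^i_j @>{x}>> E^i_{j+1}\\
@V{\lambda}VV @VV{\lambda}V\\
E^i[x^{-1}]_j @>{x}>> E^i[x^{-1}]_{j+1}
\end{CD}$$
the right and the bottom maps are bijective. So the top map is surjective, or bijective, whenever the left one is. This gives (K).
\end{proof}

Write $\x=x_1,\ldots,x_s$. For a graded $R$-module $N$ we collect the Koszul homology in a single graded module
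$$T(N):=\bigoplus_{i=0}^s H_i(\x;N)(i).$$
The shifts are chosen so that $a(T(N))=\max_i\{a(H_i(\x;N))-i\}$.

The next statement is known. See \cite[Section 1]{BCV} and \cite{CJR} for general base rings, and \cite{N} for complexes over an algebra over a field. Here it is an immediate consequence of Lemma \ref{exchange}.

\begin{Proposition}\label{koszul}
If $N$ is a finitely generated graded $R$-module, then
$$d(N)\le\reg(N)=a(T(N))<\infty.$$
\end{Proposition}

\begin{proof}
The factors of a tensor product of complexes may be permuted. So we can apply Lemma \ref{exchange} to each of $x_1,\ldots,x_s$ in turn, and obtain
\begin{align*}
\reg(N)&=r\big(C(x_1)\otimes\cdots\otimes C(x_s)\otimes N\big)\\
&=r\big(K(x_1)\otimes\cdots\otimes K(x_s)\otimes N\big)=a(T(N)).
\end{align*}
This is less than $\infty$ since $T(N)$ is finitely generated and annihilated by $R_+$. As $N/R_+N=H_0(\x;N)$ is a summand of $T(N)$, we have $N_j=(R_+N)_j$ for $j>\reg(N)$. Since $N_j=0$ for $j\ll0$, induction on the degree shows that $N$ is generated in degrees $\le\reg(N)$.
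\end{proof}

\section{Rees module and regularity}

From now on $I$ is a graded ideal of $R$ and $M\neq 0$ is a finitely generated graded $R$-module. If $I^nM=0$ for some $n$, then the zero ideal is an $M$-reduction of $I$, and both sides of the formula in Theorem \ref{main} are $-\infty$ for large $n$. We therefore assume that $I^nM\neq0$ for all $n$. Then every $M$-reduction of $I$ is non-zero, so $\rho_M(I)$ is a non-negative integer. By Proposition \ref{koszul}, each $\reg(I^nM)$ is an integer as well.

The following inequality can fail for small $n$ (see the discussion after \cite[Proposition 1.1]{EH}). For large $n$ it needs only finite generation.

\begin{Proposition}\label{step}
If $J$ is an $M$-reduction of $I$, then
$$\reg(I^{n+1}M)\le\reg(I^nM)+d(J)\quad\text{for all } n\gg0.$$
\end{Proposition}

\begin{proof}
Choose homogeneous generators $y_1,\ldots,y_v$ of $J$ of degrees $\le d(J)$. Since $I^{n+1}M=JI^nM$ for large $n$, the Rees module $\M=\bigoplus_{n\ge0}I^nMt^n$ is finitely generated over the Noetherian ring $S=R[y_1t,\ldots,y_vt]$. Thus the Koszul complex of $\x$ on $\M$ is a complex of finitely generated $S$-modules, and its homology
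$$T(\M)=\bigoplus_{n\ge0}T(I^nM)$$
is a finitely generated $S$-module. The element $y_lt$ acts on it through the maps $T(I^nM)\to T(I^{n+1}M)$ induced by $y_l\colon I^nM\to I^{n+1}M$, and these raise degrees by $\deg y_l$.

Take $n_0$ such that the summands with $n\le n_0$ generate $T(\M)$ over $S$. For $n\ge n_0$ we then have
$$T(I^{n+1}M)=\sum_{l=1}^v\,(y_lt)\,T(I^nM),$$
whence $a(T(I^{n+1}M))\le a(T(I^nM))+d(J)$. By Proposition \ref{koszul} this is the assertion.
\end{proof}

\section{Regularity of large powers}

It remains to bound the regularity from below. The bound and its proof are those of \cite[Proposition 4]{K} and \cite[Lemma 3.1]{TW}. We include the argument for completeness.

\begin{Lemma}\label{lower}
If $n\ge1$, then $\reg(I^nM)\ge\rho_M(I)n+\varepsilon(M)$.
\end{Lemma}

\begin{proof}
Put $b=\rho_M(I)n+\varepsilon(M)$, and let $L$ be the ideal generated by the forms in $I$ of degree $<\rho_M(I)$. Every element of $(I^nM)_j$ is a sum of non-zero products $f_1\cdots f_nu$ of degree $j$, with $f_i\in I$ and $u\in M$ homogeneous. If $j<b$, each such product has a factor $f_i\in L$. So all components of $I^nM$ of degree $<b$ lie in $LI^{n-1}M$. This is a proper submodule of $I^nM$, because $d(L)<\rho_M(I)$ prevents $L$ from being an $M$-reduction. Hence $d(I^nM)\ge b$, and Proposition \ref{koszul} applies.
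\end{proof}

The theorem of Trung and Wang now follows at once.

\begin{Theorem}\label{main}
For every graded ideal $I$ of $R$ and every finitely generated graded $R$-module $M\neq0$ there is an integer $e\ge\varepsilon(M)$ with
$$\reg(I^nM)=\rho_M(I)n+e \quad\text{for all } n\gg0.$$
\end{Theorem}

\begin{proof}
Put $e_n=\reg(I^nM)-\rho_M(I)n$. Proposition \ref{step}, applied to an $M$-reduction $J$ with $d(J)=\rho_M(I)$, gives $e_{n+1}\le e_n$ for large $n$. Lemma \ref{lower} gives $e_n\ge\varepsilon(M)$. So the integers $e_n$ are eventually equal to some $e\ge\varepsilon(M)$.
\end{proof}

The short cut is possible because the slopes in Proposition \ref{step} and Lemma \ref{lower} agree. It does not give the linearity for arbitrary bigraded modules which is established along the way in \cite{TW} and \cite{BCV}.

We close with the two consequences drawn in \cite[Section 3]{TW}. For the one on the integral closures $\overline{I^n}$, the ring $R$ need not be a domain.

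\begin{Corollary}
Let $I$ be a graded ideal of $R$ which is not nilpotent. Then $\reg(I^n)-\rho_R(I)n$ is eventually a non-negative constant. If $\overline{I^{n+1}}=I\,\overline{I^n}$ for all $n\gg0$, then $\reg(\overline{I^n})-\rho_R(I)n$ is eventually constant too.
\end{Corollary}

\begin{proof}
The first assertion is the case $M=R$ of Theorem \ref{main}. For the second, take $M=\overline{I^k}$ with $k$ so large that $I^nM=\overline{I^{n+k}}$ for all $n\ge0$. By Theorem \ref{main} it suffices to check that $\rho_M(I)=\rho_R(I)$. A graded ideal $J\subseteq I$ is an $M$-reduction exactly when $\bigoplus I^nMt^n$ is finitely generated over $R[Jt]$. Since $I^{n+k}\subseteq I^nM\subseteq I^n$, this holds if and only if $\bigoplus I^nt^n$ is finitely generated over $R[Jt]$, that is, if and only if $J$ is an $R$-reduction.
\end{proof}

\end{document}
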